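# A sharp dichotomy principle for the algebraic bo-resolution, and Mahowald's conjecture on the Moore spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beaudry, Behrens, Bhattacharya, Culver and Xu divide the cohomology of the mod 2 Steenrod algebra into good and evil classes, and prove that every class with $t-s<3s$ is good. We replace this region by $t-s<5s-2$ and show that both the slope and the intercept are optimal. As a consequence, May's range $t-s<5s-12$ for Adams periodicity improves to the optimal range $t-s<5s-2$. We also completely determine the $v_1$-localized algebraic $bo$-resolution of the mod 2 Moore spectrum. This proves Mahowald's 1970 conjecture on its $v_1$-periodic Adams $E_2$-term.

## 1. Introduction

Let $A$ be the mod 2 Steenrod algebra. We give $\mathrm{Ext}^{s,t}$ the bidegree $(m,s)$, where $m=t-s$ is the stem. Put $B=(A/\!/A(1))_*$ and $\bar B=B/\mathbb F_2$. The algebraic $bo$-resolution of a bounded-below $A_*$-comodule $N$ is the spectral sequence
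$$E_1^n(N)=\mathrm{Ext}_{A(1)}^{s-n,t}(\bar B^{\otimes n}\otimes N)\Longrightarrow \mathrm{Ext}_A^{s,t}(N).$$
The free $A(1)$-summands contribute a subcomplex $V$, concentrated in $s=n$. A nonzero Ext class is *evil* if it is detected by a cycle of $V$, and *good* otherwise.

The main theorem of [BBBCX], the Dichotomy Principle, says the following about a nonzero $x\in\mathrm{Ext}_A^{s,t}(\mathbb F_2)$.

1. If $x$ is $v_1$-torsion, it is evil.
2. If $m<3s$, it is good and $v_1$-periodic.
3. If $x$ is $v_1$-periodic and its high $v_1$-multiples have $bo$-filtration $n$, then it is good exactly when $s\ge n$.

### Previous results

*The line in (2).* An argument sketched in [BBBCX, §7], reproving Mahowald's vanishing line theorem [M81], shows that $H^*(V)$ vanishes above some line of slope $1/5$. The intercept is not specified. No vanishing theorem for $H^*(V)$ can give a line better than $m<5s-7$, because $H^*(V)\neq0$ at $(23,6)$ [BBBCX, §8]. The sequel [BBBCX2] proves a dichotomy principle at height 2 for a particular type 2 complex.

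*Periodicity.* For $r\ge2$, Adams's operator $P_r=\langle h_{r+1},h_0^{2^r},-\rangle$ is uniquely defined when $m>0$ and $s>m/2+3-2^r$. May showed that it is then an isomorphism if $m<5s-12$. See Krause [K, Theorem 5.14], restated in [Li].

*The filtration in (3).* To know $n$ one must compute the localized spectral sequence. Davis and Mahowald [DM] did this for $S/2\wedge C\eta$. For the Moore spectrum, even the abutment has been conjectural since Mahowald's note [M70]. Palmieri [Pal01] proposed an approach, and Panchev [Pan] reduced the conjecture to a conjecture on differentials together with a collapse statement. I know of no earlier proof.

### New results

Let $\mathcal E\subset A$ be the sub-Hopf algebra dual to $A_*/(\xi_1,\xi_2^4,\xi_3^4,\dots)$. We write $\mathsf r,\mathsf t,\mathsf x$ for Tangora's classes in bidegrees $(30,6)$, $(36,6)$, $(37,5)$.

**Theorem A.**

1. *Every nonzero class of $\mathrm{Ext}_A(\mathbb F_2)$ with $m<5s-2$ is good, and hence $v_1$-periodic.*
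2. *The intercept and the slope are optimal. The class $h_1^3h_4$ is evil and has $m=5s-2$. The classes $g^k\mathsf t$, $k\ge0$, are nonzero and evil, and have $m=5s+6$.*
3. *In any bidegree, a class with nonzero restriction to $\mathcal E$ is good.*

**Corollary B.** *For $r\ge2$, the operator $P_r$ is an isomorphism whenever $0<m<5s-2$ and $s>m/2+3-2^r$. For $r\ge4$ it is not injective at $(18,4)$, where $m=5s-2$.*

Let $M=H_*(S/2)$, and write $q=v_1$ and $v=v_1^4$. The "lightning flash" is
$$\mathcal L=v^{-1}\mathrm{Ext}_{A(1)}(M)=\mathbb F_2[v^{\pm1},h_1]/(h_1^3)\,\{1,q\},\qquad h_0\cdot 1=0,\quad h_0\cdot q=h_1^2 .$$
Let $\mathcal P=\mathbb F_2[x_1,x_2,\dots]$ with $|x_i|=(2^{i+2}-1,\,2)$. Let $\partial$ be the derivation with $\partial x_1=0$ and $\partial x_i=x_1x_{i-1}^2$ for $i\ge2$.

**Theorem C.** *The localized algebraic $bo$-resolution of $M$ has $E_2=\mathcal P\otimes\mathcal L$, with $bo$-filtration equal to polynomial degree in $\mathcal P$. Its differential is*
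$$d_2(a\otimes\ell)=\partial a\otimes h_1v^{-1}\ell,$$
*and $E_3=E_\infty$. As modules over $\mathbb F_2[h_0,h_1,v^{\pm1}]$,*
$$v^{-1}\mathrm{Ext}_A(M)\cong\bigoplus_{a}\Sigma^{|a|}\mathcal L\ \oplus\ \bigoplus_b\Sigma^{|b|}\mathbb F_2[q^{\pm1}],$$
*where $a$ and $b$ run through homogeneous bases of $H(\mathcal P,\partial)$ and $\operatorname{im}\partial$.*

The last formula is Mahowald's conjecture, as stated in [Pan, §5].

Theorem C also makes part (3) of the Dichotomy Principle explicit for $M$. Lift a homogeneous basis of $H(\mathcal P\otimes\mathcal L,d_2)$ to $v^{-1}\mathrm{Ext}_A(M)$. By Lemma 2.2 below, a class in $\mathrm{Ext}^s_A(M)$ is good exactly when its localization involves a basis element of polynomial degree at most $s$. We do not compute the whole localized spectral sequence for the sphere.

We prove Theorem C first, because Theorem A uses it. Theorem A also uses published computations of $\mathrm{Ext}_{A(2)}$, and of $\mathrm{Ext}_A$ through stem 45. These are stated in §5.

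## 2. Localization and a criterion for evil

We work in the stable category of $A_*$-comodules [Pal01], with unit $\mathbb 1$. For a comodule $N$ we have $\pi_{m,s}N=\mathrm{Ext}_A^{s,m+s}(N)$. We use two auxiliary degrees,
$$u=m-2s,\qquad \varphi=m-5s .$$
The region in Theorem A is $\varphi\le-3$. Differentials and connecting maps have bidegree $(-1,1)$, so they lower $\varphi$ by 6.

Let $I$ be the fibre of $\mathbb 1\to B$. The $bo$-filtration $F^n\pi X$ is the image of $\pi(I^n\otimes X)$, where $I^n=I^{\otimes n}$.

Let $w_1\in\mathrm{Ext}_{A(2)}(\mathbb F_2)$ be the periodicity class in bidegree $(8,4)$. By Adams's approximation theorem ([A]; see [BBBCX, §5]), $w_1\cdot\mathrm{id}_M$ lifts uniquely to a self-map $v$ of $M$ over $A$. Let
$$C\to\mathbb 1\to L$$
be the finite localization that kills $M/v$. Put
$$T(X)=\pi(C\otimes X),\qquad \hat\pi(X)=\pi(L\otimes X),$$
and let $\hat E_r(X)$ denote the $bo$-resolution of $L\otimes X$. Let $C_0$ be the fibre of $\mathbb 1\to h_0^{-1}\mathbb 1$.

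Over $A(2)$ and $A(1)$ we have $M/v=\mathbb 1/(h_0,w_1)$. So $C$ restricts to the stable Koszul complex on $(h_0,w_1)$. Over $A(1)$ these classes form a system of parameters, so $L$ computes Tate cohomology. Hence $E_1^n(N)\to\hat E_1^n(N)$ is bijective for $s>n$, and is onto with kernel $V$ for $s=n$. In particular,
$$T_{m,s}(B\otimes I^n\otimes N)=0\quad\text{for } s>n.\tag{1}$$

**Lemma 2.1.** *We have $L\otimes M=v^{-1}M$. There is a constant $c_0$ such that, for every comodule $N$ concentrated in degrees $\ge c$, the groups $T(N)$, $\hat\pi(M\otimes N)$ and $\hat\pi(C_0\otimes N)$ vanish for $u<c-c_0$.*

*Proof.* Let $Z$ be a finite object whose homotopy over $A(1)$ is finite-dimensional. The cells of $I^n\otimes N$ have $s=n$ and $m\ge3n+c$. The $bo$-resolution therefore shows that $\pi(Z\otimes N)$ vanishes for $m-3s<c-\mathrm{const}$. Since $s$ is bounded below, it also vanishes for $u<c-\mathrm{const}$.

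Take $Z=M\otimes D(M/v)$, with $D$ denoting the dual. The slope $1/3$ vanishing line shows that $v^{-1}M$ is local. The fibre of $M\to v^{-1}M$ is built from shifts of $M/v$, so it is $C\otimes M$. These shifts all have the same $u$, which gives the bound for $T(M\otimes N)$. The bound for $\hat\pi(M\otimes N)$ follows from Adams's vanishing theorem.

Finally, $C_0$ is built from copies of $M$ shifted by $(-1,-k)$ for $k\ge0$, and $C=C\otimes C_0$. This gives the remaining bounds. ∎

Thus the $bo$-resolutions for these three theories converge, with a finite filtration in each bidegree. The same holds with $(A/\!/A(2))_*$ in place of $B$.

The next lemma recasts parts (1) and (3) of the Dichotomy Principle in a form valid for every bounded-below comodule.

**Lemma 2.2.** *A nonzero $x\in\pi_{m,s}N$ is evil if and only if its image $\hat x$ lies in $F^{s+1}\hat\pi N$.*

*Proof.* If $x$ is evil, it lifts to some $z\in\pi(I^s\otimes N)$ whose image in $E_1^s$ lies in $V$. Then $\hat z$ maps to zero in $\hat E_1^s$, so $\hat x\in F^{s+1}$.

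Conversely, suppose $\hat x\in F^{s+1}$. Lift it to $\hat z\in\hat\pi(I^s\otimes N)$ with zero image in $\hat E_1^s$. By (1), the map $T(I^s\otimes N)\to T(N)$ is injective in cohomological degree $s+1$ and onto in degree $s$. Injectivity shows that $\hat z$ comes from some $z\in\pi(I^s\otimes N)$. Surjectivity lets us alter $z$, without changing $\hat z$, so that it maps to $x$. The image of $z$ in $E_1^s$ then lies in $V$ and detects $x$. ∎

## 3. A closed formula for two Bocksteins

Write $\xi=\xi_1$, so that $M=\mathbb F_2\{1,\xi\}$. Let
$$Y=\mathbb F_2\{1,\xi,\xi^2,\xi^3\}=M\otimes\mathbb F_2\{1,\xi^2\},\qquad W=\hat\pi Y,\qquad X=\hat\pi M .$$
The exact sequence
$$0\to M\xrightarrow{\iota}Y\xrightarrow{p}\Sigma^2M\to0$$
has connecting map $h_1$. The comodule $Y$ has commuting square-zero endomorphisms $D_0=d/d\xi$ and $D_1=\iota p$. Let $\epsilon:Y\to\mathbb F_2$ be the constant term.

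Let $i:\mathbb 1\to M$ and $j:M\to\Sigma\mathbb 1$ be the inclusion and projection, and put $\beta=ij=D_0|_M$. On $M$ we have
$$h_0=h_1\beta.\tag{2}$$
Indeed, the extension $M\otimes M$ of $\Sigma M$ by $M$ is the pullback of the extension $Y$ along $\beta$. This relation also appears in [Pan].

We use the Cartan–Eilenberg spectral sequence of the normal subalgebra $\mathcal E$. For a comodule $N$ with trivial $\mathcal E$-action it reads
$${}'E_2^k(N)=\mathrm{Ext}^k_\Gamma(N\otimes R)\Longrightarrow\pi N,$$
where
$$\Gamma=\mathbb F_2[\xi,\zeta_2^4,\zeta_3^4,\dots],\qquad R=\mathrm{Ext}_{\mathcal E}(\mathbb F_2)=\mathbb F_2[a_n,b_n:n\ge2].$$
Here $\zeta_n$ is conjugate to $\xi_n$, and $a_n=[\zeta_n]$, $b_n=[\zeta_n^2]$, $q=a_2$. Relation (2) also holds over $\Gamma$.

For degree reasons, $v$ restricts over $\mathcal E$ to $q^4$ times a degree-zero endomorphism of $M$. Restriction to $E(Q_1)$ shows that this endomorphism is the identity. So inverting $v$ inverts $q$ on ${}'E_2$.

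Define
$$S=R[q^{-1}]/(a_3,a_4,\dots)=\mathbb F_2[q^{\pm1},y_1,y_2,\dots],\qquad y_n=b_{n+1}/q .$$
Put $\mathfrak m=(y_1,y_2,\dots)$ and $x_n=q^2y_n$, so that $S=\mathcal P[q^{\pm1}]$. This ring is finite-dimensional in each bidegree.

**Proposition 3.1.**

(a) *Restriction to $\mathcal E$, followed by $\epsilon$ and $R[q^{-1}]\to S$, is an isomorphism $W\cong S$.*

(b) *Let $z\mapsto z'$ be the ring map $S\to S[\xi]/(\xi^4+y_1\xi)$ defined recursively by*
$$q'=q,\qquad y_n'=y_n+\sum_{i=1}^{n-1}y_i\,(\xi y'_{n-i})^{2^i}.\tag{3}$$
*Then $z'=z+(D_0z)\xi+(D_1z)\xi^2+(D_0D_1z)\xi^3$.*

(c) *After inverting $v$, we have ${}'E_2^0(M)=\ker D_1\subset S$. For $k>0$, multiplication by $h_1^k$ identifies $H:=\ker D_1/\operatorname{im}D_1$ with ${}'E_2^k(M)$.*

(d) *The $\Gamma$-invariants of $R$ inject into $S$.*

*Proof.* The coaction on $R$ comes from conjugation, as in [Pal99]. We derive it directly, converting left comodules to right comodules by the antipode. This conversion does not change $M$ or $Y$.

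The points of $\operatorname{Spec}A_*$ are skew power series $g=1+\sum g_nF^n$, where $Fc=c^2F$ and $g_n=\zeta_n(g)$. The points of $\operatorname{Spec}\mathcal E_*$ are the series $1+e$ with $e=\sum_{n\ge2}e_nF^n$ and $e_n^4=0$. Since $F^2e=0$, we have $g^{-1}eg=(1+g_1F)eg$. The classes $a_n$ and $b_n$ are the additive characters $e_n$ and $e_n^2$. Their coactions are therefore
$$b_n'=\sum_{i=2}^n b_i\zeta_{n-i}^{2^{i+1}},\qquad a_n'=\sum_{i=2}^na_i\zeta_{n-i}^{2^i}+\xi b'_{n-1},$$
with $\zeta_0=1$ and $b_1'=0$.

Write $\gamma_n=\zeta_n^4$. The composite $R[q^{-1}]\to R[q^{-1}]\otimes\Gamma\to S\otimes\Gamma$ fixes $q$, and sends $b_{n+1}/q$ and $a_{n+2}/q$ to
$$y_n'=y_n+\sum_{i=1}^{n-1}y_i\gamma_{n-i}^{2^i},\qquad \alpha_n=\gamma_n+\xi y_n'\qquad(n\ge1).$$
By triangularity, $\xi,y_1',y_2',\alpha_2,y_3',\alpha_3,\dots$ are polynomial generators of $S\otimes\Gamma$ over $\mathbb F_2[q^{\pm1}]$. Also $\alpha_1=\xi^4+y_1'\xi$. Hence $S\otimes\Gamma$ is free over $R[q^{-1}]$ on $1,\xi,\xi^2,\xi^3$.

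The change-of-rings theorem [HS, Theorem 3.3] says that, when this composite is faithfully flat, base change of the Hopf algebroid along $R[q^{-1}]\to S$ preserves Ext. The base change is
$$(S\otimes\Gamma)/(\alpha_1,\alpha_2,\dots)=S[\xi]/(\xi^4+y_1\xi),$$
and its right unit is (3). Both $q$ and $y_1$ are invariant. Let $K=\mathbb F_2[q^{\pm1},y_1][\xi]/(\xi^4+y_1\xi)$, regarded as a Hopf algebra over $\mathbb F_2[q^{\pm1},y_1]$ with $\xi$ primitive. For $N=\mathbb F_2,M,Y$ we obtain
$$q^{-1}\,{}'E_2(N)=\mathrm{Ext}_K(N\otimes S).$$
Taking $N=\mathbb F_2$ gives (d).

The comodule $Y\otimes S$ is extended. Its cohomology is thus concentrated in degree zero, and $\epsilon$ identifies it with $S$. The invariant corresponding to $z$ is $z'$, read as an element of $Y\otimes S$. This gives the formula in (b). The resolution $M\to Y\xrightarrow{D_1}\Sigma^2Y\xrightarrow{D_1}\cdots$ gives (c).

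For (a), it remains to check convergence. The comodule $Y\otimes R$ is cofree over the quotient $\mathbb F_2[\xi]/(\xi^4)$ of $\Gamma$, and this quotient agrees with $\Gamma$ below degree 4. So connectivity rises by at least 4 at each step of a minimal injective resolution. Since $R$ lies in $u\ge0$, it follows that ${}'E_2^k(Y)=0$ for $u<k$. This bound is unchanged by multiplication by $v$, so the localized spectral sequence converges. ∎

**Lemma 3.2.**

(a) *If $z\in\mathfrak m^n$, then $D_1z\equiv v^{-1}\partial z \pmod{\mathfrak m^{n+3}}$.*

(b) *As bigraded vector spaces, $\operatorname{im}D_1\cong(\operatorname{im}\partial)[q^{\pm1}]$ and $H\cong H(\mathcal P,\partial)[q^{\pm1}]$.*

(c) *$D_0$ acts as zero on $H$.*

(d) *$D_0D_1(y_2^3)=y_1^{10}$.*

*Proof.* (a) Give each $y_n$ weight 1 and give $\xi$ weight $1/3$. The relation $\xi^4=y_1\xi$ is homogeneous. For $n\ge2$, formula (3) reads
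$$y_n'=y_n+\xi^2y_1y_{n-1}^2+(\text{terms of higher weight}).$$
The derivation $y_n\mapsto y_1y_{n-1}^2$ is $v^{-1}\partial$, and (a) follows.

(b) Modulo $y_1$ we have $\xi^4=0$, so $y_n'\equiv y_n$. Therefore $D_0=y_1\delta_0$ and $D_1=y_1\delta_1$. The operators $\delta_0,\delta_1$ are $\mathbb F_2[q^{\pm1},y_1]$-linear, commute, and square to zero.

The leading term of $\delta_1$ is the derivation $\delta$ with $\delta y_1=0$ and $\delta y_n=y_{n-1}^2$. The complex $(S,\delta)$ is the Koszul complex of the regular sequence $y_1^2,y_2^2,\dots$ in $\mathbb F_2[q^{\pm1},y_1,y_2^2,y_3^2,\dots]$. Its homology is $\mathbb F_2[q^{\pm1}]\{1,y_1\}$. These classes are $\delta_1$-cycles, so the $\mathfrak m$-adic spectral sequence gives
$$\ker\delta_1=\operatorname{im}\delta_1\oplus\mathbb F_2[q^{\pm1}]\{1,y_1\}.\tag{4}$$
Thus $\delta$ and $\delta_1$ have the same homology. Both fix $s$ and lower $u$ by 5, and $S$ lies in $u\ge0$. By induction on $u$, they have the same rank in each bidegree. So do $y_1\delta=v^{-1}\partial$ and $y_1\delta_1=D_1$, which proves (b).

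(c) The operator $D_0$ kills $1$ and $y_1$, and $D_0\delta_1z=D_1\delta_0z$. Now apply (4).

(d) We have $y_2'=y_2+y_1^3\xi^2$ and $\xi^6=y_1\xi^3$. So the coefficient of $\xi^3$ in $(y_2')^3$ is $y_1^{10}$. ∎

## 4. Proof of Theorem C

Call $e=m+n$ the *internal stem* of a class in $\hat E_1^n$. The differential $d_1$ preserves it. The additive statement in the next lemma is due to Davis and Mahowald [DM]. We also need its compatibility with §3.

**Lemma 4.1.** *The term $\hat E_1(Y)$ lies in even internal stems, and $\hat E_2(Y)=\hat E_\infty(Y)=\mathcal P[q^{\pm1}]$. Under $W\cong S$ we have $F^nW=\mathfrak m^n$, and each element is detected by its $\mathfrak m$-adic leading term.*

*Proof.* Consider the exterior subalgebra of $\mathcal E$ on $Q_1$ and the $P_n^1$ for $n\ge2$. Its $q$-localized cohomology with coefficients in $N$ is computed by the Koszul complex $N\otimes S$, with differential $qQ_1+\sum b_nP_n^1$. Restriction and $\epsilon$ give a natural map $\hat\pi(Y\otimes N)\to H(N\otimes S)$. For $N=\mathbb F_2$ this is the isomorphism of Proposition 3.1. Reducing modulo $\mathfrak m$ gives a natural map
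$$\rho:\hat\pi(Y\otimes N)\to H(N;Q_1)[q^{\pm1}],$$
whose image is killed by every $P_n^1$.

We have $H(B;Q_1)=\Lambda:=\Lambda(\zeta_2^2,\zeta_3^2,\dots)$. The $P_n^1$ make it the regular comodule over this primitively generated exterior algebra. For $N=B\otimes N'$, the composite of $\rho$ with the augmentation of $B$ is the change-of-rings isomorphism, because $Y=(A(1)/\!/E(Q_1))_*$ over $A(1)$. So $\rho$ identifies $\hat E_1(Y)$ with the $\Lambda$-primitives in $\Lambda\otimes\bar\Lambda^{\otimes\bullet}[q^{\pm1}]$, which form the cobar complex. This lies in even internal stems, and its cohomology is
$$\mathbb F_2[q^{\pm1},b_2,b_3,\dots]=\mathcal P[q^{\pm1}].$$
This has the same finite dimension as $W$ in each bidegree, so the spectral sequence collapses.

Each sequence $0\to\bar B^{\otimes k}\to B\otimes\bar B^{\otimes k}\to\bar B^{\otimes(k+1)}\to0$ splits over $E(Q_1)$. Its Koszul connecting map therefore raises $\mathfrak m$-adic order by one. On leading terms it induces the connecting map for $\mathrm{Ext}_\Lambda$. Composing $n$ of these maps proves the last assertion. ∎

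**Lemma 4.2.** *We have $\hat E_2(M)=\mathcal P\otimes\mathcal L$, with $d_2$ as in Theorem C. The map $\iota$ is the evident inclusion on $\mathcal P[v^{\pm1}]\{1,q\}$, and the image of $p$ contains $h_1^2\mathcal P[v^{\pm1}]$.*

*Proof.* By the Mahowald–Milgram splitting [BBBCX, §§2, 4], the nonfree summands of $\bar B^{\otimes n}$ are those of Adams covers of $\Sigma^{8k}bo$ and $\Sigma^{8k+4}bsp$. Hence $\hat E_1^n(M)$ is a sum of copies of $\mathcal L$, each with its generator $1$ in internal stem $0 \bmod 8$.

It follows that $\iota$ identifies $\hat E_1(M)/h_1$ with the summand of the complex $\hat E_1(Y)$ in internal stems $0,2\bmod 8$. Likewise $p$ identifies the summand in internal stems $4,6\bmod 8$ with $h_1^2\hat E_1(M)$. The three layers of the $h_1$-adic filtration of $\hat E_1(M)$ therefore have cohomology consisting of six blocks
$$h_1^aq^b\,\mathcal P[v^{\pm1}],\qquad 0\le a\le2,\quad 0\le b\le1 .$$
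In filtration $n$, such a block has
$$e\equiv a+2b,\qquad u\equiv3n-a\pmod 8 .$$
So no two blocks share a tridegree. A connecting map between layers preserves $e$, so it could only go from $q\mathcal P$ to $h_1^2\mathcal P$. It would raise $n$ by 1 and lower $u$ by 3, which the second congruence forbids. This determines $\hat E_2(M)$. The $h_0$-action is inherited from the copies of $\mathcal L$.

To compute $d_2$, use filtered cobar complexes and invert $v$ by a mapping telescope. Let $a\in\mathcal P[v^{\pm1}]\{1,q\}$ have filtration $n$. Represent it by a cochain $c\in F^n$ with $dc\in F^{n+2}$. By Lemma 4.1 there is a cocycle $w=\iota c+f$ with $f\in F^{n+1}$.

Since $df=\iota\,dc$, the cochain $f$ defines a class in $\hat E_1^{n+1}(Y)$. This class has odd internal stem, so it is zero. Changing $w$ by a coboundary, we may assume $f\in F^{n+2}$.

Now $pf=pw$ is a cocycle in $F^{n+2}$. The equation $df=\iota\,dc$ says that the connecting map on $\hat E_1^{n+2}$ sends $[pw]$ to $[dc]$. Thus $d_2a=h_1[pw]$. By Lemmas 3.2(a) and 4.1,
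$$\iota[pw]=[D_1w]=v^{-1}\partial a .$$
As $\iota$ is injective in this tridegree, $d_2a=h_1v^{-1}\partial a$. The other blocks follow by $h_1$-linearity. ∎

It remains to exclude higher differentials. Define the *type* of a bidegree to be $s+2m \bmod 4$, and write $X_\tau$ for the part of $X$ of type $\tau$. The classes $x_i$ and $v$ have type 0, $q$ has type 1, and $h_1$ has type 3. The maps $\iota$ and $p$ preserve type.

**Step 1: $h_1X_2=0$.** The only block of type 2 is $h_1^2\mathcal P[v^{\pm1}]$. It is the image under $p$ of permanent cycles in $\hat E_2(Y)$. Induction on the finite filtration gives $X_2\subset pW=\ker h_1$.

**Step 2: the localized Cartan–Eilenberg differential ${}'d_2$ vanishes on ${}'E_2^0(M)=\ker D_1$.** Suppose first that $w\in\ker D_1$ has type 1. Since $\iota pw=0$, we have $pw\in h_1X_2=0$. So $w\in\iota X$, and $w$ is a permanent cycle.

The spectral sequence for $M$ is a module over the one for $\mathbb F_2$. In the latter, ${}'d_2q$ lies in $\mathrm{Ext}_\Gamma^{2,3}(\mathbb F_2)=\mathbb F_2\{h_0h_1\}$. For any $z\in\ker D_1$, relation (2) and Lemma 3.2(c) give
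$$h_0h_1z=h_1^2D_0z=0\quad\text{in }{}'E_2^2(M).$$
By the Leibniz rule, ${}'d_2$ commutes with $q$ on ${}'E_2^0(M)$. Since $q$ is invertible and has type 1, the differential vanishes in every type.

**Step 3: if $h_1^2x=0$, then $h_1x\in h_1^2X$.** The class $h_1^2x$ is represented by $[\iota x]\in H={}'E_2^2(M)$. Only ${}'d_2$ can hit this column, so Step 2 forces $\iota x=D_1w=\iota pw$ for some $w$. Then $x=pw+h_1x'$, and $h_1x=h_1^2x'$.

**Step 4: counting.** By (2), $h_0^2=0$ on $X$. So $h_1^3=h_0^2h_2$ also acts as zero. Decompose $X$ into cyclic graded $\mathbb F_2[v^{\pm1},h_1]/(h_1^3)$-modules. Step 3 excludes summands of length two. Let $G'$ and $G$ be the $\mathbb F_2[v^{\pm1}]$-spans of the generators of length one and length three, respectively.

Step 1 gives $h_1X_2=0$, and hence $h_1^2X_3=0$. So $G=G_0\oplus G_1$ has only types 0 and 1. From $\ker\iota=h_1X$, $\ker p=\iota X$ and $pW=\ker h_1$, we get $\operatorname{im}D_1\cong G'$ and an exact sequence
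$$0\to G\xrightarrow{\iota}H\xrightarrow{p}h_1^2G\to0 .$$
The last term has types 2 and 3, so $G$ is the part of $H$ of types 0 and 1. Lemma 3.2(b) now gives
$$G'\cong(\operatorname{im}\partial)[q^{\pm1}],\qquad G\cong H(\mathcal P,\partial)[v^{\pm1}]\{1,q\}.$$
This is the asserted decomposition over $\mathbb F_2[h_1,v^{\pm1}]$.

On the other hand, Lemma 4.2 gives, additively,
$$\hat E_3(M)\cong \big(H(\mathcal P,\partial)\otimes\mathcal L\big)\ \oplus\ (\operatorname{im}\partial)[v^{\pm1}]\{1,q\}\ \oplus\ h_1^2(\mathcal P/\ker\partial)[v^{\pm1}]\{1,q\}.$$
The class $h_1^2a$ has the bidegree of $q^{-2}\partial a$. So $\hat E_3(M)$ and $X$ have the same finite dimension in each bidegree, and $\hat E_3=\hat E_\infty$.

Finally we determine $h_0$. It kills $h_1X$. By (2) and Step 1, it kills $G'$ and $G_0$, and maps $G_1$ into $h_1X_3=h_1^2G_0$. Its rank is at least its rank on $\hat E_\infty$, where it maps $qH(\mathcal P,\partial)$ isomorphically to $h_1^2H(\mathcal P,\partial)$. Hence $h_0:G_1\to h_1^2G_0$ is an isomorphism. Choosing the basis of $G_1$ accordingly completes the proof of Theorem C. ∎

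## 5. The localization map for the sphere

We quote three published computations.

**(F1) The ring $O=\mathrm{Ext}_{A(2)}(\mathbb F_2)$** ([SI]; [BR1, Chapter 3]). It is free over $\mathbb F_2[w_1]$, vanishes at $(36,6)$, and satisfies $w_1h_2^2=h_0^2d_0$.

Modulo its $h_0$-power torsion, $Q=O/(w_1)$ is free over $\mathbb F_2[h_0]$ on the classes $\alpha^iw_2^l$ with $0\le i\le3$ and $l\ge0$. Here $|\alpha|=(12,3)$ and $|w_2|=(48,8)$.

The $h_0$-power torsion of $Q$ with $\varphi\le-9$ is spanned by two sets of classes. The first is:

| Class | Bidegree | Class | Bidegree | Class | Bidegree |
|---|---|---|---|---|---|
| $h_0^2h_2$ | $(3,3)$ | $h_1d_0$ | $(15,5)$ | $h_0\alpha e_0$ | $(29,8)$ |
| $h_1c_0$ | $(9,4)$ | $h_0^2e_0$ | $(17,6)$ | $h_0^2\alpha g$ | $(32,9)$ |
| $h_0d_0$ | $(14,5)$ | $h_0^2g$ | $(20,6)$ | $h_0d_0g$ | $(34,9)$ |

The second consists of the multiples of $\alpha d_0$, $d_0e_0$, $\alpha^2e_0$ and $\alpha^3g$ by $g^k$, $k\ge0$. These lie in distinct bidegrees of the form $(5s+6,s+3)$ with $s\ge4$.

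**(F2) The ring $\pi\mathbb 1=\mathrm{Ext}_A(\mathbb F_2)$ in low stems** ([T]; [BR1, Chapter 1]; [BR2]).

(a) It vanishes at $(2,1)$, $(5,2)$, $(11,3)$, $(12,3)$, $(22,5)$, $(24,6)$, $(25,6)$, $(27,6)$, $(36,7)$ and $(45,10)$.

(b) Restriction to $O$ is injective at $(0,1)$, $(1,1)$, $(6,2)$, $(8,3)$, $(14,6)$, $(17,4)$, $(20,5)$, $(32,7)$, $(42,9)$ and $(44,10)$. At $(37,8)$ its kernel is spanned by $h_0^3\mathsf x$.

(c) The groups at $(7,2)$, $(15,4)$, $(30,7)$, $(23,6)$, $(26,6)$ are spanned by $h_0h_3$, $h_0^3h_4$, $h_0\mathsf r$, $h_2^2e_0$, $h_2^2g$, respectively.

(d) The classes $h_0^2h_3$, $h_0^4h_4$, $h_0^2\mathsf r$, $h_0^4\mathsf x$, $h_0^2d_0e_0$, $h_0^2d_0g$ and $h_1^3h_4$ are nonzero.

**(F3) May representatives** ([T]; [I]). Write $h_{ij}=[\xi_i^{2^j}]$. Then $g$ is detected by $h_{21}^4$, and $\mathsf t$ is detected by
$$b_{21}^2h_1(1)+h_1^2b_{22}b_{30}=h_{21}^4(h_{21}h_{22}+h_{12}h_{31})+h_{11}^2h_{22}^2h_{30}^2 .$$

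**Lemma 5.1.** *The group $T(\mathbb 1)$ vanishes for $\varphi\le-8$. In the region $\varphi\le-3$, it can be nonzero only at $(5s-3,s)$ for $s\ge4$, and at*
$$(-6,0),\ (0,1),\ (1,1),\ (5,2),\ (6,2),\ (7,2),\ (8,3),\ (11,3),$$
$$(12,3),\ (15,4),\ (20,5),\ (23,6),\ (25,6),\ (26,6),\ (30,7).$$
*For $s\ge10$, its dimension at $(5s-3,s)$ is at most one.*

*Proof.* First work over $A(2)$, where $C$ is the stable Koszul complex on $(h_0,w_1)$. The module $O[w_1^{-1}]/O$ is filtered by the modules $w_1^{-k}Q$ for $k\ge1$. Taking $h_0$-local cohomology bounds the homotopy of $C$ by two kinds of classes:

- $w_1^{-k}z$ shifted by $(-1,1)$, where $z\in Q$ is $h_0$-power torsion. Its $\varphi$-degree is $\varphi(z)+12k-6$.
- $h_0^{-a}w_1^{-k}\alpha^iw_2^l$ shifted by $(-2,2)$, where $a\ge1$. Its $\varphi$-degree is $5a+12k-3i+8l-12$.

By (F1), those with $\varphi\le-3$ have $k=1$, and the only one of the second kind is at $(26,6)$. This leaves at most one class in each of the following bidegrees.

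| $\varphi$ | Bidegrees |
|---|---|
| $-7$ | $(8,3)$, $(23,6)$ |
| $-6$ | $(-6,0)$ |
| $-5$ | $(0,1)$, $(5,2)$, $(20,5)$, $(25,6)$ |
| $-4$ | $(6,2)$, $(11,3)$, $(26,6)$ |
| $-3$ | $(5s-3,s)$, $s\ge4$ |

Now use the resolution based on $(A/\!/A(2))_*$, which converges by Lemma 2.1. Its reduced comodule has one basis element in degree 8, and all others in degree at least 12. Filter the $n$th layer, $n\ge1$, by cells. The bottom cell shifts bidegrees by $(7n,n)$ and raises $\varphi$ by $2n$. Every other cell raises $\varphi$ by at least 6, so it contributes nothing to $\varphi\le-3$.

The layer $n=1$ can therefore contribute only at $(15,4)$, $(30,7)$, $(1,1)$, $(7,2)$, $(12,3)$, $(27,6)$ and $(32,7)$. The layer $n=2$ can contribute only at $(22,5)$ and $(37,8)$. Higher layers contribute nothing. ∎

**Proposition 5.2.** *The map $\pi\mathbb 1\to\hat\pi\mathbb 1$ is an isomorphism for $\varphi\le-3$.*

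*Proof.* The cokernel embeds in the part of $T(\mathbb 1)$ with $\varphi\le-9$, which is zero. For injectivity we show that $T(\mathbb 1)\to\pi\mathbb 1$ vanishes for $\varphi\le-3$.

*The case $s\ge10$.* Only the bidegree $(5s-3,s)$ matters, and there $T(\mathbb 1)$ has dimension at most one. By exactness, it suffices to find a class in $\hat\pi_{5s-2,s-1}\mathbb 1$ that does not come from $\pi\mathbb 1$.

The map $D_0D_1$ factors as $Y\to\Sigma^3\mathbb 1\to\Sigma^3Y$. By Lemma 3.2(d), the image of $\hat\pi\mathbb 1\to W$ therefore contains
$$D_0D_1(q^{s-1}y_1^{s-10}y_2^3)=q^{s-1}y_1^s=q^{-1}b_2^s .$$
This has bidegree $(5s-2,s-1)$. It does not come from an unlocalized class, because such classes map into $\mathbb F_2[q,b_2,b_3,\dots]$.

*The case $s\le9$.* Let $z$ be the image of $\theta\in T(\mathbb 1)$, with $\varphi\le-3$. The class $z$ restricts to zero in $O$, since $O$ has no $w_1$-torsion. Also $h_0\theta=0$ by Lemma 5.1, so $h_0z=0$. Comparing Lemma 5.1 with (F2), the only nonzero possibilities are $z=h_2^2y$ with $y=e_0$ or $y=g$.

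Since $h_0\theta=0$, we can write $\theta=j\theta'$ with $\theta'\in T(M)$. The class $jv\theta'$ has $\varphi\le-15$, so it vanishes. Thus $z$ has a lift $z'\in\pi M$ with $jvz'=0$.

This lift is unique, because $\pi\mathbb 1$ vanishes at $(24,6)$ and $(27,6)$. So $z'=\widetilde{h_2^2}\cdot y$, where $\widetilde{h_2^2}$ lifts $h_2^2$. Restriction to $O$ in bidegree $(14,6)$ shows that $jv\,\widetilde{h_2^2}=h_0^2d_0$. Hence $jvz'=h_0^2d_0y$, which is nonzero by (F2)(d). This is a contradiction. ∎

## 6. Proofs of Theorem A and Corollary B

**Proposition 6.1.** *If $s\ge0$, $\varphi\le-3$ and $(m,s)\ne(2,1)$, then $F^{s+1}\hat\pi_{m,s}\mathbb 1=0$.*

*Proof.* By Adams's vanishing theorem, the composite $\mathbb 1\to B\to(A/\!/A(0))_*$ becomes an equivalence after inverting $h_0$. So $I\to\mathbb 1$ becomes null. Every element of $F^{s+1}\hat\pi\mathbb 1$ therefore lifts to $F^s\hat\pi C_0$. We show that the latter group vanishes.

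Let $U_e$ be the part of $\hat E_1(C_0)$ in internal stems congruent to $e$ modulo 8. It is $h_0$-power torsion. Since $C_0/h_0=M$, there is an exact sequence
$$U_{e+1}\xrightarrow{i}\hat E_1(M)_{e+1}\xrightarrow{j}U_e\xrightarrow{h_0}U_e\xrightarrow{i}\hat E_1(M)_e ,$$
with $ij=\beta$. By (2), in each lightning flash $\beta$ sends $q\mapsto h_1$ and $h_1q\mapsto h_1^2$. In particular $j$ kills $h_1$ and $h_1^2$. There are three cases.

- For $e=0,4,5,6$, the kernel of $h_0$ on $U_e$ is zero. So $U_e=0$.
- For $e=1,2$, the map $i$ is injective on $\ker h_0$. So $h_0U_e=0$, and $i$ identifies $U_e$ with $h_1^e\hat E_1(M)_0$. Its cohomology is $h_1^e\mathcal P[v^{\pm1}]$.
- For $e=3,7$, the map $i$ vanishes on $U_e$, and $U_{e+1}=0$. We get a short exact sequence of complexes $0\to\hat E_1(M)_{e+1}\to U_e\xrightarrow{h_0}U_e\to0$. So each nonzero cohomology class has a nonzero $h_0$-power multiple in $j(h_1^2q\mathcal P[v^{\pm1}])$ or in $j(\mathcal P[v^{\pm1}])$.

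A monomial of degree $n$ in $\mathcal P$ has $u\ge3n$, with equality only for $x_1^n$. The maps $h_1$ and $j$ lower $u$ by 1, and $h_0$ lowers it by 2. Hence $\hat E_2^n(C_0)$ lies in $u\ge3n-3$, and its part with $u=3n-3$ is spanned by the classes
$$j(h_1^2qx_1^nv^k).$$

The hypothesis $\varphi\le-3$ says that $u\le3s-3$. So the only possible contribution to $F^s$ is one of these classes with $n=s$. Its cohomological degree is $2n+3+4k$, which forces $s\equiv1\pmod 4$. The case $s=1$ is the excluded bidegree. For $s\ge5$ we have $x_1^s=\partial(x_1^{s-3}x_2)$, so the class is a $d_2$-boundary by Theorem C. ∎

**Proof of Theorem A(1).** Let $x\ne0$ have $\varphi\le-3$. Its bidegree is not $(2,1)$, by (F2)(a). Proposition 5.2 gives $\hat x\ne0$, and Proposition 6.1 then gives $\hat x\notin F^{s+1}$. By Lemma 2.2, $x$ is good. Good classes are $v_1$-periodic by part (1) of the Dichotomy Principle. ∎

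**Proof of Theorem A(2).** By Lemma 2.2, a nonzero class that localizes to zero is evil.

Lift $h_1h_4$ to $\pi_{17,2}M$. The product of this lift with $v$ lies in $\pi_{25,6}M$, which vanishes by (F2)(a). So $h_1h_4$ localizes to zero, and so does its nonzero multiple $h_1^3h_4$ at $(18,4)$.

Since $h_0\mathsf t=0$, the class $\mathsf t$ lifts to $\tilde{\mathsf t}\in\pi_{37,6}M$. The class $jv\tilde{\mathsf t}$ lies at $(44,10)$. Its restriction to $O$ is $w_1$ times the restriction of $\mathsf t$, which is zero by (F1). So $jv\tilde{\mathsf t}=0$ by (F2)(b). Since $\pi_{45,10}\mathbb 1=0$, we get $v\tilde{\mathsf t}=0$. Thus every $g^k\mathsf t$ localizes to zero.

To see that $g^k\mathsf t\ne0$, restrict to the quotient Hopf algebra $\mathbb F_2[\xi_2,\xi_4]/(\xi_2^8,\xi_4^2)$ of $A_*$. Then extend coefficients to its subcomodule $\mathbb F_2\{1,\xi_2\}$, with the induced May filtration. The resulting May spectral sequence has
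$$E_1=\mathbb F_2[h_{21},h_{22},h_{40}],$$
where the generators have $\varphi=0,6,9$. By (F3), the image of $g^k\mathsf t$ is represented by $h_{21}^{4k+5}h_{22}$, which has $\varphi=6$.

A differential hitting this class must start at $\varphi=12$. The only monomials there are $h_{21}^ah_{22}^2$. They are permanent cycles, because $\xi_2^2$ and $\xi_2^4$ are primitive in the quotient. So $g^k\mathsf t\ne0$. Its bidegree $(36+20k,\,6+4k)$ satisfies $m=5s+6$. ∎

**Proof of Theorem A(3).** The restriction of $x$ to $\mathcal E$ is a nonzero $\Gamma$-invariant of $R$. By Proposition 3.1(d), the image of $x$ in $W=S$ is a nonzero polynomial of degree $s$ in $q,b_2,b_3,\dots$. It therefore does not lie in $\mathfrak m^{s+1}=F^{s+1}W$. So $\hat x\notin F^{s+1}$, and $x$ is good by Lemma 2.2. ∎

**Proof of Corollary B.** Put $k=2^r$. In the stated range, $P_r$ is induced by a $v_1^k$-self-map $\psi$ of $\mathbb 1/h_0^k$ [K, Proposition 5.12]. One lifts a class to $\mathbb 1/h_0^k$, applies $\psi$, and projects to the top cell.

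The cofibre of $\psi$ is finite and $h_0$-torsion, and its $Q_0$- and $Q_1$-Margolis homologies vanish. Its $\hat E_1$-term is therefore zero. By the convergence in Lemma 2.1, $\psi$ is an isomorphism on $\hat\pi$.

The kernel and cokernel of the projection
$$\pi_{m+1,s+k-1}(\mathbb 1/h_0^k)\to\pi_{m,s}\mathbb 1$$
are controlled by $\pi_{m+1,s+k-1}\mathbb 1$ and $\pi_{m,s+k}\mathbb 1$. Both groups vanish by Adams's vanishing theorem, since $m>0$ and $s>m/2+3-k$. Both have $\varphi\le-3$, so their localized versions vanish too, by Proposition 5.2. The same holds at the target bidegree $(m+2k,s+k)$.

Thus $P_r$ is compatible with an isomorphism $\hat\pi_{m,s}\mathbb 1\cong\hat\pi_{m+2k,s+k}\mathbb 1$. If $\varphi\le-3$, Proposition 5.2 identifies the two maps, so $P_r$ is an isomorphism.

For $r\ge4$, the operator $P_r$ is defined at $(18,4)$, and its target has $\varphi\le-3$. Since $h_1^3h_4$ localizes to zero, Proposition 5.2 gives $P_r(h_1^3h_4)=0$. ∎
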